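\documentclass[a4paper]{amsart}
\usepackage{amssymb,esint,enumerate,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{disc}[thm]{Discussion}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\Or}{{\rm O}}
\newcommand{\U}{{\rm U}}
\newcommand{\KK}{{\rm K}}
\newcommand{\ii}{{\sf i}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Hopf maps, conformal energy and the rank of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

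\begin{abstract}
We introduce a conformally invariant energy for maps from $\Sph^k$ to orthogonal and unitary groups. Its minima among all essential maps are, up to an inessential summand, the Hopf maps of Clifford modules.

We then show that the exponential size of Clifford modules is forced by geometry: if a map $\Sph^k\to\Or_p$ or $\Sph^k\to\U_p$ of energy $\E$ is non-zero in stable homotopy, then $2p\ge\exp(k/4\E^2)$. Conversely, in the unitary case, any exponential rank suffices to realize Bott's generators with bounded energy.

The main tool is a Khintchine inequality for Clifford families. It also strengthens the Lichnerowicz vanishing theorem for all twisting bundles of subexponential rank, with applications to sphere bundles and to pinched manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bott's proof of the periodicity theorem \cite{B,M} starts from a variational fact: the shortest paths from $I$ to $-I$ in the orthogonal group are the half circles $\cos t\,I+\sin t\,J$ with $J^2=-I$. Iteration leads to anticommuting complex structures $J_1,\dots,J_k$ and to the \emph{Hopf maps}
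\[
\mu:\Sph^k\to\Or_p,\qquad \mu(x)=x_0I+x_1J_1+\dots+x_kJ_k .
\]
By Atiyah, Bott and Shapiro \cite{ABS} these represent all stable homotopy classes. Eschenburg and Hanke \cite{EH} turned Milnor's version of the argument into a deformation of whole mapping spaces onto spaces of Hopf maps. From it they obtained a Bott--Thom decomposition of vector bundles over sphere bundles.

Two features of this theory call for an explanation. The deformation treats one coordinate of the sphere at a time, so it does not exhibit Hopf maps as minima of a functional on the mapping space. Moreover it raises the rank $p$ to about $2^{k/2}$ or more, although $\pi_k(\Or_p)$ is stable as soon as $p\ge k+2$. Is the Clifford module merely a convenient normal form, or is something of its size present in every geometrically reasonable representative?

We answer both questions. For a smooth map $f$ from $\Sph^k$ to $\Or_p$ or $\U_p$, where $k\geq2$, put
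\[
\E(f)=\Big(\fint_{\Sph^k}\Big\|\frac1k\sum_{i=1}^k(\partial_if)^*\partial_if\Big\|^{k/2}\Big)^{1/k}.
\]
Here $\|\cdot\|$ is the operator norm and $\fint$ is the mean value. This \emph{energy} is invariant under M\"obius transformations and is at most the Lipschitz constant of $f$. Every map which is not null-homotopic has $\E\ge1$, and equality forces a Hopf map to split off (Theorem \ref{minima}).

Our main result, Theorem \ref{main}, applies at all energy levels. \emph{If $f$ is non-zero in stable homotopy, then}
\begin{equation}\label{intro}
p\ \ge\ \frac12\exp\Big(\frac{k}{4\,\E(f)^2}\Big).
\end{equation}
This includes the classes of order two, which are invisible to differential forms. For Hopf maps \eqref{intro} gives the growth rate $e^{0.25k}$, where the true rate is $2^{k/2}\approx e^{0.35k}$. Thus the exponential growth in the Hurwitz--Radon theorem does not depend on linearity. It persists under any fixed bound on the energy, the Lipschitz constant or the polynomial degree.

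There is a converse. Let $k$ be odd, and let $p(k,L)$ be the least rank in which $\pi_k(\U)$ has a non-zero representative of energy at most $L$. Then
\[
\frac{k}{4L^2}\ \le\ \log 2p(k,L)\ \le\ C\Big(1+\frac{k}{\sqrt L}\Big)\log L\qquad\text{for }L\ge C,
\]
with a universal constant $C$ (Corollary \ref{twosided}). So bounded energy is possible \emph{precisely} when the rank is exponential in the dimension. The two powers of $L$ do not match, and we have not determined the correct one.

For vector bundles the phenomenon appears as a gap in the possible ranks. A non-trivial real vector bundle over $\Sph^n$ with curvature of norm at most $1$ has rank either at most $n$ or at least $\frac12e^{(n-1)/16}$. Tangent bundles and Hopf bundles show that both alternatives occur. This follows from a vanishing theorem on arbitrary closed spin manifolds (Theorem \ref{vanishing}). The twisted Dirac operator is invertible if
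\[
\scal>4n\sqrt{(n-1)\log 2p}\ \kappa ,
\]
where $p$ is the rank and $\kappa$ the curvature norm of the twisting bundle. The usual condition is $\scal>2n(n-1)\kappa$.

Rank-independent estimates of this kind go back to Gromov and Lawson \cite{GL} and to Vafa and Witten \cite{VW}, and they underlie Gromov's K-area \cite{G1}. On spheres they are sharp for Hopf bundles, and they give no information on the rank. H\"older's inequality, applied to the Chern--Weil integrand, shows that an $L$-Lipschitz map of non-zero degree to $\U_p$ has $p\ge 2^{(k-1)/2}L^{-k}$. This is void for $L\ge\sqrt2$ and has no analogue for torsion classes. We know of no earlier bound which is exponential for every $L$.

The new ingredient is algebraic. For a Clifford family $J_i$ and skew-adjoint $(p\times p)$-matrices $A_i$ we prove
\[
\Big\|\sum J_i\otimes A_i\Big\|\le2\sqrt{\log 2p}\ \Big\|\sum A_i^*A_i\Big\|^{1/2}.
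\]
This resembles the non-commutative Khintchine inequality for random signs. But it is deterministic, and neither the number of generators nor the dimension of the Clifford module enters.

Section \ref{recoll} collects the results we use from the literature. Section \ref{energy} determines the minima of the energy. The Khintchine inequality is proved in Section \ref{khin} and leads to \eqref{intro} in Section \ref{lower}. The converse is constructed in Section \ref{small}. Section \ref{bundles} treats curvature, sphere bundles and pinched manifolds, and closes with a discussion of related work.

\section{Recollections on Clifford modules and Dirac operators}\label{recoll}

Let $\K\in\{\R,\C\}$. Accordingly $G_p$ stands for $\Or_p$ or $\U_p$, and $\KK$ for orthogonal or unitary K-theory. Lipschitz constants refer to the operator norm, and $\log$ is the natural logarithm.

A \emph{Clifford family} on a finite dimensional inner product space $W$ over $\K$ consists of skew-adjoint operators $J_1,\dots,J_k$ with $J_iJ_j+J_jJ_i=-2\delta_{ij}$. The smallest non-zero such $W$ has dimension within a factor $2$ of $2^{k/2}$. Its Hopf map is the restriction of a linear map on $\R^{k+1}$.

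Conversely, suppose a linear map sends $\Sph^k$ to isometries of $W$ and the north pole $e_0$ to $I$. Polarizing $\mu(x)^*\mu(x)=|x|^2I$ shows that it is a Hopf map, compare \cite[Section 2]{EH}.

\begin{defn}
A map $f:\Sph^k\to G_p$ is \emph{essential} if it is not homotopic to a constant map. It is \emph{stably essential} if this remains true after every inclusion $G_p\subset G_{p+q}$.
\end{defn}

The two notions agree for $p\ge k+2$ in the real case and for $2p\ge k+1$ in the complex case.

Let $M$ be a closed Riemannian spin manifold of dimension $n$, and let $E\to M$ be a $\K$-vector bundle with a metric connection. We write $D_E$ for the twisted Clifford-linear Dirac operator. We write $\gap(M)$ for the least absolute value of an eigenvalue of the untwisted one. The following facts will be used.

\begin{enumerate}[(a)]
\item \emph{Index theorem} (\cite{AS}, \cite[III.16]{LM}). The operator $D_E$ has an index $\ind(E)\in\KK^{-n}({\rm pt})$, which vanishes if $D_E$ is invertible. It equals the direct image $\pi_![E]$ under the projection to a point. The same holds for families over a compact space $X$, with values in $\KK^{-n}(X)$. On classes supported in an open disc, or in an open subbundle which is a spin vector bundle over $X$, the map $\pi_!$ is the inverse of the Thom isomorphism.
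\item \emph{Lichnerowicz formula} \cite[II.8]{LM}. For an orthonormal frame $e_1,\dots,e_n$,
\begin{equation}\label{lich}
D_E^2=\nabla^*\nabla+\tfrac14\scal+\mathfrak R^E,\qquad \mathfrak R^E=\tfrac12\sum_{i,j}e_ie_j\otimes R^E(e_i,e_j).
\end{equation}
\item \emph{Hijazi--B\"ar inequality} \cite{Hi,Ba}. If $k\ge2$ and $g_0$ is the round metric, then for every smooth $u>0$,
\begin{equation}\label{hijazi}
\gap(\Sph^k,u^2g_0)\ \ge\ \frac k2\Big(\fint_{\Sph^k}u^k\Big)^{-1/k}.
\end{equation}
\end{enumerate}

\section{The energy and its minima}\label{energy}

\begin{defn}
Let $M$ be a Riemannian $k$-manifold and $f:M\to G_p$ a smooth map. With $\partial_i$ denoting derivatives along an orthonormal basis, put
\[
\lambda_f=\Big\|\frac1k\sum_i(\partial_if)^*\partial_if\Big\|^{1/2}:M\to[0,\infty).
\]
For $M=\Sph^k$ the \emph{energy} of $f$ is $\E(f)=(\fint\lambda_f^k)^{1/k}$.
\end{defn}

The function $\lambda_f$ is continuous, independent of the basis, and bounded by the Lipschitz constant. It does not change when $f$ is multiplied by a constant in $G_p$. For block sums we have $\lambda_{f\oplus g}=\max(\lambda_f,\lambda_g)$, and Hopf maps have $\lambda_\mu\equiv1$.

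The matrices $A_i=f^{-1}\partial_if$ are skew-adjoint. Therefore $(\partial_if)^*\partial_if=A_i^*A_i$ and $\partial_if(\partial_if)^*=fA_i^*A_if^{-1}$, which gives $\lambda_{f^*}=\lambda_f$. Finally, if $\phi$ is a M\"obius transformation with conformal factor $u$, then $\lambda_{f\circ\phi}=u\cdot(\lambda_f\circ\phi)$. Hence $\E(f\circ\phi)=\E(f)$.

For $f:\Sph^k\to G_p$ let $W_f\subset\K^p$ be the subspace of those $v$ for which $x\mapsto f(x)v$ is the restriction of an $\R$-linear map.

\begin{lem}\label{split}
Let $k\geq 2$. If $\lambda_f\le1$ everywhere, then $f(x)W_f=W_{f^*}$ for all $x\in\Sph^k$.
\end{lem}

\begin{proof}
By the symmetry between $f$ and $f^*$ it is enough to show $f(x)W_f\subset W_{f^*}$. We use the real inner product on $\K^p$. Let $v\in W_f$ be a unit vector. Then $f(x)v=Bx$ for a linear isometric embedding $B:\R^{k+1}\to\K^p$. Put $H(x)=f(x)^*B$. This is an isometric embedding with $H(x)x=v$, and we must show that it is linear in $x$.

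Let $e_1,\dots,e_k$ be an orthonormal basis of $T_x\Sph^k$. Since $(\partial_if)v=Be_i$, we have $\sum|(\partial_if)v|^2=k$. As $\sum(\partial_if)^*\partial_if\le kI$, the vector $v$ is an eigenvector of this operator with eigenvalue $k$. This means
\begin{equation}\label{div}
\sum_i(\partial_iH)e_i=kv .
\end{equation}

Restricting $H(x)$ to $T_x\Sph^k$ defines a $1$-form $h$ with values in $v^\perp$, and $|h|^2=k$. Its covariant derivative is
\[
(\nabla_ih)(e_j)=(\partial_iH)e_j-\delta_{ij}v .
\]
By \eqref{div} the form $h$ is co-closed. Since $\nabla h$ takes values in $v^\perp$ and $\lambda_{f^*}\le1$, we obtain
\[
|\nabla h|^2+k=\sum_{i,j}|(\partial_if)^*Be_j|^2\le k^2,
\]
that is, $|\nabla h|^2\le(k-1)|h|^2$.

For co-closed $1$-forms on $\Sph^k$, Bochner's formula reads
\[
\int\big(|\nabla h|^2-(k-1)|h|^2\big)=2\int|{\rm Sym}\,\nabla h|^2 .
\]
So every real component of $h$ is dual to a Killing field. Hence $h_x(y)=\omega(x,y)$ for a skew bilinear map $\omega$ on $\R^{k+1}$. It follows that $H(x)y=\omega(x,y)+\langle x,y\rangle v$ for all $y\in\R^{k+1}$, which is linear in $x$.
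\end{proof}

\begin{thm}\label{minima}
Let $k\ge2$, and let $f:\Sph^k\to G_p$ be smooth and essential. Then $\E(f)\ge1$. Equality holds if and only if there are a M\"obius transformation $\phi$, a constant $c\in G_p$ and an orthogonal splitting $\K^p=W\oplus W^\perp$ with $W\ne0$ such that
\[
c\cdot(f\circ\phi)=\mu\oplus g ,
\]
where $\mu$ is a Hopf map and $g$ is null-homotopic with $\lambda_g\le1$.
\end{thm}

\begin{proof}
We use Hersch's balancing argument \cite{He}. For $a$ in the open unit ball let $\phi_a$ be the hyperbolic translation taking $0$ to $a$. The matrix valued function $a\mapsto\fint f\circ\phi_a$ extends continuously to the closed ball, with boundary values $f$. If it were everywhere invertible, $f$ would be null-homotopic in ${\rm GL}_p(\K)$ and hence in $G_p$. So after replacing $f$ by some $f\circ\phi_a$ there is a unit vector $v$ with $\fint fv=0$.

The first non-zero Laplace eigenvalue of $\Sph^k$ is $k$. Therefore
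\[
1\le\frac1k\fint|d(fv)|^2\le\fint\lambda_f^2\le\E(f)^2 .
\]

Suppose that $\E(f)=1$. Equality in the first step says that $fv$ is linear, so $|d(fv)|^2\equiv k$. Equality in the second step then gives $\lambda_f\equiv1$. Normalize $f(e_0)=I$. By Lemma \ref{split} the non-zero space $W=W_f$ equals $W_{f^*}$ and is invariant under every $f(x)$. Thus $f=\mu\oplus g$, where $\mu$ is linear and hence a Hopf map. Furthermore $\lambda_g\le1$ and $W_g=0$.

Assume that $g$ is essential. Then $\E(g)\ge1$ forces $\lambda_g\equiv1$. By what we have just proved, there is a M\"obius transformation $\psi$ with $\lambda_{g\circ\psi}\equiv1$ and $W_{g\circ\psi}\ne0$. The first property makes $\psi$ an isometry, and then the second contradicts $W_g=0$.

Conversely, every map of the stated form has energy $1$.
\end{proof}

In particular, a non-trivial homotopy class contains a map of energy $1$ exactly when, up to a constant factor, it contains a block sum of a Hopf map and a constant map. Such block sums are the kind of normal form reached by the deformation in \cite{EH}.

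\section{A Khintchine inequality for Clifford families}\label{khin}

\begin{thm}\label{khintchine}
Let $J_1,\dots,J_k$ be a Clifford family on a space $S$ of any finite dimension, and let $A_1,\dots,A_k$ be skew-adjoint operators on $\K^p$. Then
\[
\Big\|\sum_jJ_j\otimes A_j\Big\|\le2\sigma\sqrt{\log2p},\qquad\text{where}\quad\sigma=\Big\|\sum_jA_j^*A_j\Big\|^{1/2}.
\]
\end{thm}

We may complexify and assume $\sigma>0$. Put $\gamma_j=\ii J_j$ and $a_j=-\ii A_j$. These operators are self-adjoint, and $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$. We have to estimate
\[
X=\sum_j\gamma_j\otimes a_j .
\]
The idea is to transpose the second tensor factor of $\cosh(\theta X)$. This costs a factor $p$ in norm. In return it turns the exponential growth into a unitary evolution, up to a Gaussian correction.

Let $\Gamma$ denote transposition in the second factor of ${\rm End}(S)\otimes\C^{p\times p}$. In terms of matrix units, $Y^\Gamma=\sum_{r,s}(1\otimes E_{rs})Y(1\otimes E_{rs})$. Since $\sum E_{rs}E_{rs}^*=\sum E_{rs}^*E_{rs}=pI$, the Cauchy--Schwarz inequality gives $\|Y^\Gamma\|\le p\|Y\|$. As $\Gamma$ is an involution,
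\begin{equation}\label{transp}
\|Y\|\le p\,\|Y^\Gamma\| .
\end{equation}
Put $b_j=a_j^T$. These matrices are self-adjoint with $\|\sum b_j^2\|=\sigma^2$, and
\begin{equation}\label{reverse}
(X^q)^\Gamma=\sum_{j_1,\dots,j_q}\gamma_{j_q}\cdots\gamma_{j_1}\otimes b_{j_1}\cdots b_{j_q}.
\end{equation}

We undo the reversed order of the $\gamma_j$ by enlarging $S$. On the exterior algebra $\Lambda=\Lambda^*\C^k$ let $c_j^*$ be exterior multiplication by the $j$-th basis vector, $c_j$ its adjoint, and $\varepsilon=(-1)^{\deg}$. Let $\iota:S\to S\otimes\Lambda$ be the inclusion of degree zero, and define
\[
\tilde\gamma_j=\ii\,\gamma_j\otimes\varepsilon+\sqrt2\;1\otimes(c_j+c_j^*).
\]

\begin{lem}\label{dilation}
For even $q$ we have $\iota^*\tilde\gamma_{j_1}\cdots\tilde\gamma_{j_q}\iota=\gamma_{j_q}\cdots\gamma_{j_1}$.
\end{lem}

\begin{proof}
Each $\gamma_i\otimes\varepsilon$ anticommutes with each $1\otimes(c_j+c_j^*)$. Hence
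\[
\tilde\gamma_i\tilde\gamma_j+\tilde\gamma_j\tilde\gamma_i=(-2+4)\delta_{ij}=2\delta_{ij}.
\]
So both sides of the assertion change sign when two different adjacent indices are exchanged. Both are unchanged when two equal adjacent indices are deleted. We may therefore assume that all indices are distinct.

Expand the left hand side. A term containing some $c_j+c_j^*$ contains it only once, so it is annihilated by $\iota^*(\cdot)\iota$. There remains $\ii^q\gamma_{j_1}\cdots\gamma_{j_q}$. For even $q$ the factor $\ii^q=(-1)^{q(q-1)/2}$ is the sign of the reversal.
\end{proof}

We also write $\iota$ for $\iota\otimes1:S\otimes\C^p\to S\otimes\Lambda\otimes\C^p$. Put $\tilde X=\sum\tilde\gamma_j\otimes b_j$. By \eqref{reverse} and Lemma \ref{dilation},
\begin{equation}\label{cosh}
(\cosh\theta X)^\Gamma=\iota^*\cosh(\theta\tilde X)\,\iota .
\end{equation}

\begin{lem}\label{gauss}
For all $\theta\in\R$ we have $\|\iota^*e^{\theta\tilde X}\iota\|\le e^{\theta^2\sigma^2}$.
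\end{lem}

\begin{proof}
Write $\tilde X=\ii H+\sqrt2\,(C+C^*)$ with
\[
H=\sum_j\gamma_j\otimes\varepsilon\otimes b_j,\qquad C=\sum_j1\otimes c_j\otimes b_j .
\]
The operator $H$ is self-adjoint and preserves the degree in $\Lambda$. The operator $C$ lowers the degree by one. Since $\sum c_j^*c_j=\deg$, for $\xi$ of degree $r$ we have
\[
|C\xi|\le\Big\|\sum_jb_j^2\Big\|^{1/2}\Big(\sum_j|c_j\xi|^2\Big)^{1/2}=\sigma\sqrt r\,|\xi| .
\]
The same bound holds for $C^*$ from degree $r-1$ to degree $r$.

Duhamel's expansion gives
\[
e^{\theta\tilde X}=\sum_{m\ge0}(\sqrt2\,\theta)^m\int_{\Delta_m}U_0(C+C^*)U_1\cdots(C+C^*)U_m\;ds .
\]
Here $U_l=e^{\ii\theta s_lH}$, and the simplex $\Delta_m=\{s_l\ge0,\ \sum s_l=1\}$ has measure $1/m!$. Each $U_l$ is unitary and preserves degrees.

Apply $\iota^*(\cdot)\iota$ and multiply out the integrand. The terms which survive correspond to walks of $m$ steps $\pm1$ in the non-negative integers, starting and ending at $0$. In particular $m=2q$ is even. The norm of such a term is at most $\sigma^{2q}$ times the product, over all downward steps $r\to r-1$, of the numbers $r$.

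The sum of these products over all walks is the number $(2q-1)!!$ of pairings of $2q$ points. Indeed, an upward step opens a pair, and a downward step from $r$ closes one of the $r$ open pairs. Consequently
\[
\|\iota^*e^{\theta\tilde X}\iota\|\le\sum_{q\ge0}\frac{(2q-1)!!}{(2q)!}(2\theta^2\sigma^2)^q=e^{\theta^2\sigma^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{khintchine}]
For $\theta>0$ we combine \eqref{transp}, \eqref{cosh} and Lemma \ref{gauss}:
\[
\tfrac12e^{\theta\|X\|}\le\|\cosh\theta X\|\le p\,e^{\theta^2\sigma^2}.
\]
Hence $\|X\|\le\theta^{-1}\log2p+\theta\sigma^2$. Now choose $\theta=\sigma^{-1}\sqrt{\log2p}$.
\end{proof}

\begin{rem}
The estimate has the right order for all $p\le2^{k/2}$. Let $m\le k$ be even, let $A_1,\dots,A_m$ be a Clifford family on $\C^p$ with $p=2^{m/2}$, and let the other $A_j$ vanish. The operators $J_j\otimes A_j$, $j\le m$, are commuting involutions. Conjugation by $J_jJ_1\cdots J_m\otimes1$ changes the sign of the $j$-th one only, so their sum has norm $m$. The theorem gives $2\sqrt{m(m/2+1)\log2}$, which is about $1.18\,m$ for large $m$.
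\end{rem}

\section{A lower bound for the rank}\label{lower}

A map $f:M\to G_p$ defines a bundle $E_f\to M\times\Sph^1$. It is obtained from $M\times[0,1]\times\K^p$ by identifying $(x,1,v)$ with $(x,0,f(x)v)$. We fix a spin structure on $\Sph^1$.

\begin{prop}\label{flow}
Let $M$ be a closed Riemannian spin manifold of dimension $k$, and let $f:M\to G_p$ be smooth. If
\[
\sqrt{k\log2p}\ \max\lambda_f<\gap(M),
\]
then $\ind(E_f)=0$.
\end{prop}

\begin{proof}
Put $A=f^{-1}df$. Give the circle the length $T$ and the coordinate $t\in[0,T]$. Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. Then $d+\chi(t/T)A$ is a metric connection on $E_f$. For the product metric the twisted Dirac operator is
\[
D=e_0\,\partial_t+D_{\chi(t/T)},\qquad D_s=D_0+s\,c(A),\qquad c(A)=\sum_{i=1}^ke_i\otimes A(e_i),
\]
where $e_0$ is tangent to the circle.

The operator $D_0$ is the Dirac operator of $M$ acting on several copies of its spinors, and $D_1=f^{-1}D_0f$. So neither of them has an eigenvalue of absolute value below $\gap(M)$. We have $\|\sum A(e_i)^*A(e_i)\|=k\lambda_f^2$. Thus Theorem \ref{khintchine} gives
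\[
\|c(A)\|\le2\sqrt{k\log2p}\ \max\lambda_f<2\gap(M).
\]
Every $D_s$ with $0\le s\le1$ differs from $D_0$ or from $D_1$ by an operator of norm at most $\frac12\|c(A)\|$. Hence $D_s^2\ge\eta$ for some $\eta>0$ independent of $s$ and $T$.

Since $e_0$ anticommutes with $D_s$,
\[
D^2=-\partial_t^2+D_{\chi(t/T)}^2+T^{-1}\chi'(t/T)\,e_0\,c(A).
\]
This is strictly positive for large $T$, and the index vanishes.
\end{proof}

\begin{thm}\label{main}
Let $k\ge2$, and let $f:\Sph^k\to G_p$ be smooth and stably essential. Then
\[
4\,\E(f)^2\log2p\ \ge\ k .
\]
\end{thm}

\begin{proof}
We may assume $f(e_0)=I$. Then $E_f$ is trivialized over $\Sph^k\vee\Sph^1$. The class $[E_f]-[\underline\K^p]$ is supported in the complementary open cell, where it is given, up to sign, by
\[
[f]\in\pi_k(G_\infty)=\tilde\KK(\Sph^{k+1}).
\]
This class is non-zero. By fact (a) of Section \ref{recoll} we conclude $\ind(E_f)\ne\ind(\underline\K^p)$. The latter index vanishes, because $\Sph^k\times\Sph^1$ has positive scalar curvature. So $\ind(E_f)\ne0$.

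Choose a smooth function $u>\lambda_f$. With respect to the metric $u^2g_0$ the function $\lambda_f$ is replaced by $\lambda_f/u<1$. Proposition \ref{flow} and \eqref{hijazi} now yield
\[
\sqrt{k\log2p}\ \ge\ \gap(\Sph^k,u^2g_0)\ \ge\ \frac k2\Big(\fint u^k\Big)^{-1/k}.
\]
Let $u$ converge uniformly to $\lambda_f$.
\end{proof}

\begin{ex}
The word ``stably'' cannot be dropped. The reflection map $f(x)=I-2xx^T$ into $\Or_{k+1}$ is a clutching map of the tangent bundle of $\Sph^{k+1}$. It is essential for $k\ge2$, $k\ne2,6$, and it has $\lambda_f\equiv2$.
\end{ex}

For linear maps the next statement reduces to the exponential growth in the Hurwitz--Radon theorem. For the history of polynomial representatives of homotopy classes see \cite{ABH}.

\begin{cor}
If $k\geq2$ and a stably essential map $\Sph^k\to G_p$ has polynomial entries of degree at most $d$, then $2p\ge\exp(k/4d^2)$.
\end{cor}

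\begin{proof}
For unit vectors $v,w$, the function $\langle fv,w\rangle$ restricts on each great circle to a trigonometric polynomial of degree at most $d$, bounded by $1$. By Bernstein's inequality its derivative is bounded by $d$. Thus $\E(f)\le d$.
\end{proof}

\section{Maps of small rank}\label{small}

We turn to the converse of Theorem \ref{main}. Here $\K=\C$, and $C$ denotes universal constants, which may change from line to line. We first treat the smallest stable rank. Explicit generators in this rank are known \cite{Lu,PR}. What we need is a generator whose Lipschitz constant grows only polynomially.

\begin{prop}\label{base}
For every odd $b$, a generator of $\pi_b(\U)$ is represented by a map $\Sph^b\to\U_{(b+1)/2}$ with Lipschitz constant at most $Cb^2$.
\end{prop}

\begin{proof}
The case $b=1$ is clear. Let $b=2a+1\ge3$, and let $h$ be minimal with $b\le3^h$. We embed $Y=(\Sph^2)^a$ in $\R^b$ with a wide collar, and we let one eigenvalue run around the circle across this collar.

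\smallskip\noindent\emph{The collar.} Start with a single vertex, and $a$ times in succession give three children to a leaf of least depth. The resulting rooted tree has $a$ inner vertices, $b$ leaves and depth at most $h$. Label the coordinates of $\R^b$ by the leaves. For a leaf $v$ let $t_v$ be its coordinate. For an inner vertex $v$ of depth $d$ with children $v_1,v_2,v_3$ put
\[
y_v=(t_{v_1},t_{v_2},t_{v_3}),\qquad t_v=|y_v|-2\cdot3^d .
\]
Let $t$ be the function attached to the root, and let $\Omega=\{|t|<1\}$. By induction from the root, the following holds on $\Omega$ at depth $d$:
\[
|t_v|<3^d,\qquad\text{and}\qquad 3^d<|y_v|<3^{d+1}\ \text{ if $v$ is an inner vertex.}
\]
In particular $\Omega$ lies in the open ball of radius $R=3^h\sqrt b\le3b^{3/2}$.

Put $z_v=y_v/|y_v|\in\Sph^2$. The map $(t,(z_v)_v):\Omega\to(-1,1)\times Y$ is a diffeomorphism. Its inverse is computed from the root downwards by $y_v=(2\cdot3^d+t_v)z_v$.

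Let $\dot x$ be a tangent vector to $\Omega$, and let $\dot x^{(v)}$ be its part belonging to the leaves below $v$. Induction from the leaves gives $|\dot t_v|\le|\dot y_v|\le|\dot x^{(v)}|$. Hence $|\dot z_v|\le3^{-d}|\dot x^{(v)}|$. There are at most $3^d$ vertices of depth $d$, and their sets of leaves are disjoint. Therefore
\begin{equation}\label{tree}
|\dot t|\le|\dot x|,\qquad\sum_v|\dot z_v|\le\sum_{d\ge0}3^{-d/2}|\dot x|\le3|\dot x| .
\end{equation}

\smallskip\noindent\emph{The line bundle.} Identify $\Sph^2$ with the projective line of linear forms on $\C^2$. Along a curve in $\Omega$, represent $z_v$ by a unit form $\xi_v$ with $|\dot\xi_v|\le|\dot z_v|$. The product $Q=\prod_v\xi_v$ is a non-zero binary form of degree $a$. Let $P$ be the orthogonal projection of the $(a+1)$-dimensional space of such forms onto $\C Q$. It depends only on the point of $Y$.

We use the $\U_2$-invariant norms for which the monomials $X_1^jX_2^{a-j}$ are orthogonal with squared length $\binom aj^{-1}$. Multiplication by $X_1$, and hence by any unit linear form, maps degree $a-1$ to degree $a$ with singular values $\sqrt{j/a}$, $1\le j\le a$. It follows that
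\[
|\dot Q|\le\sum_v|\dot\xi_v|\,|Q/\xi_v|\le\sqrt a\,|Q|\sum_v|\dot\xi_v| .
\]
Together with \eqref{tree} this gives $\|\dot P\|\le|\dot Q|/|Q|\le3\sqrt a\,|\dot x|$.

\smallskip\noindent\emph{The map.} Define $\Phi:\R^b\to\U_{a+1}$ by
\[
\Phi=I+(e^{\pi\ii(t+1)}-1)P\ \text{ on }\Omega,\qquad\Phi=I\ \text{ elsewhere.}
\]
This map is continuous, with Lipschitz constant at most $\pi+6\sqrt a$.

Under the suspension isomorphism $\KK_c^{-1}(\Omega)\cong\KK(Y)$ its class corresponds, up to sign, to the line bundle ${\rm im}\,P$. This is the exterior tensor product of the $a$ tautological bundles, so $\int_Yc_1^a/a!=\pm1$. Thus the Chern character of $[\Phi]\in\KK_c^{-1}(\R^b)$ evaluates to $\pm1$, and $[\Phi]$ is a generator.

Finally send $(x_0,x')\in\Sph^b$ to $\Phi(Rx')$ if $x_0\ge0$, and to $I$ otherwise. This map has Lipschitz constant at most $R(\pi+6\sqrt a)\le Cb^2$.
\end{proof}

\begin{thm}\label{upper}
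Let $k$ be odd and let $\ell\ge1$ be an integer. A generator of $\pi_k(\U)$ is represented by a smooth map $\Sph^k\to\U_p$ with Lipschitz constant at most $C\ell^2$ and with
\[
2p\le(2\ell)^{\lceil(k+1)/2\ell\rceil}.
\]
\end{thm}

\begin{proof}
Write $k+1=n_1+\dots+n_m$ with even $n_j\le2\ell$ and $m=\lceil(k+1)/2\ell\rceil$. Let $F_j:\Sph^{n_j-1}\to\U_{n_j/2}$ be given by Proposition \ref{base}. Extend it to $\R^{n_j}$, positively homogeneous of degree one. The extensions have a common Lipschitz constant $L\le C\ell^2$.

On $\C^{n_j}=\C^{n_j/2}\oplus\C^{n_j/2}$, with grading operator $\varepsilon$, put
\[
H_j=\begin{pmatrix}0&F_j^*\\F_j&0\end{pmatrix}.
\]
On the tensor product of these spaces put
\[
H(x_1,\dots,x_m)=\sum_j\varepsilon\otimes\dots\otimes\varepsilon\otimes H_j(x_j)\otimes1\otimes\dots\otimes1 .
\]
Odd operators inserted in this way in different slots anticommute. Hence
\[
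H(x)^2=|x|^2I,\qquad\|H(x)-H(x')\|^2\le\sum_j\|H_j(x_j)-H_j(x_j')\|^2\le L^2|x-x'|^2 .
\]

The block of $H$ from the even to the odd part is therefore an $L$-Lipschitz map $\Sph^k\to\U_p$ with $2p=n_1\cdots n_m$. It represents the external product of the generators $[F_j]\in\KK_c(\R^{n_j})$, see \cite{ABS}. By Bott periodicity this product is a generator.

To obtain a smooth map, mollify and take the unitary part of the polar decomposition. At a unitary matrix $u$ the latter operation has derivative $Z\mapsto\frac12(Z-uZ^*u)$, of norm at most $1$. So for a fine enough mollifier the Lipschitz constant is at most doubled.
\end{proof}

\begin{cor}\label{twosided}
For odd $k\ge3$ let $p(k,L)$ be the least $p$ for which there is a stably essential map $\Sph^k\to\U_p$ of energy at most $L$. There is a universal constant $C$ such that for $L\ge C$,
\[
\frac k{4L^2}\le\log2p(k,L)\le C\Big(1+\frac k{\sqrt L}\Big)\log L .
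\]
In particular, let $k_j\to\infty$ be odd and $2p_j\geq k_j+1$. Then there are stably essential maps $\Sph^{k_j}\to\U_{p_j}$ of uniformly bounded energy if and only if $\liminf k_j^{-1}\log p_j>0$.
\end{cor}

\begin{proof}
Combine Theorem \ref{main} with Theorem \ref{upper}, taking $\ell$ to be a small constant times $\sqrt L$. For the last assertion note that $L^{-1/2}\log L\to0$, and that adding a constant block does not change the energy.
\end{proof}

The same bounds hold with the Lipschitz constant in place of the energy. They also hold for $\Or_p$ when $k\equiv3\bmod4$, since $\pi_k(\U)\to\pi_k(\Or)$ is then injective.

\section{Curvature and vector bundles over sphere bundles}\label{bundles}

For a bundle $E$ with a metric connection, let $\kappa(x)$ be the maximum of $\|R^E(X,Y)\|$ over orthonormal pairs $X,Y$ at $x$.

\begin{thm}\label{vanishing}
Let $M$ be a closed spin manifold of dimension $n\geq2$, and let $E\to M$ have rank $p$ over $\K$. Then
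\begin{equation}\label{weitz}
\|\mathfrak R^E\|\le n\kappa\sqrt{(n-1)\log2p}.
\end{equation}
If $\scal>4n\kappa\sqrt{(n-1)\log2p}$ everywhere, then $D_E$ is invertible and $\ind(E)=0$.
\end{thm}

\begin{proof}
For fixed $i$, Theorem \ref{khintchine} gives
\[
\Big\|\sum_{j\ne i}e_j\otimes R^E(e_i,e_j)\Big\|\le2\kappa\sqrt{(n-1)\log2p}.
\]
Multiply by the isometry $e_i$, sum over $i$, and apply \eqref{lich}.
\end{proof}

Let $V\to X$ be a Euclidean vector bundle over a finite CW-complex. Let $\pi:\hat V=\Sph(\R\oplus V)\to X$ be the associated sphere bundle, with its north pole section $s_+$. When $V$ is oriented and of rank divisible by four, the Bott--Thom decomposition of \cite{EH} writes each bundle over $\hat V$, after stabilization, as the sum of a pull-back and a Hopf bundle. For spin bundles of any rank we show that the Hopf part cannot be produced with small rank and bounded curvature.

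\begin{thm}\label{thom}
Let $V\to X$ be spin of rank $n\ge2$. Let $\mathscr E\to\hat V$ be a bundle of rank $p$ over $\K$, with a continuous family of metric connections along the round fibres. If their curvature satisfies
\[
16\,\kappa^2\log2p<n-1
\]
everywhere, then $\mathscr E$ is stably isomorphic to $\pi^*s_+^*\mathscr E$.
\end{thm}

\begin{proof}
The fibres have scalar curvature $n(n-1)$. By Theorem \ref{vanishing} all fibrewise Dirac operators twisted by $\mathscr E$ are invertible. The same holds for $\pi^*s_+^*\mathscr E$, which is flat along the fibres. Hence $\xi=[\mathscr E]-[\pi^*s_+^*\mathscr E]$ satisfies $\pi_!\xi=0$.

The class $\xi$ vanishes on $s_+$, so it comes from $\KK_c(\hat V\setminus s_+)=\KK_c(V)$. There $\pi_!$ is the inverse of the Thom isomorphism. Thus $\xi=0$.
\end{proof}

A stably trivial real bundle of rank greater than $n$ over $\Sph^n$ is trivial. Taking $X$ to be a point we obtain the gap announced in the introduction.

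\begin{cor}
Let $n\geq2$. A non-trivial real vector bundle over the round $\Sph^n$ with curvature $\kappa\le\kappa_0$ has rank either at most $n$ or at least $\frac12\exp\big((n-1)/16\kappa_0^2\big)$.
\end{cor}

The gain in \eqref{weitz} applies in particular to the tangent bundle. It gives vanishing theorems under pinching constants which tend to zero with the dimension.

\begin{cor}\label{pinch}
Let $M$ be a closed spin manifold of dimension $n\geq2$ whose sectional curvature lies in $[\delta,1]$. If $j\ge1$ and
\[
\delta>6j\sqrt{\frac{\log2n}{n-1}},
\]
then $\ind(E)=0$ for every parallel subbundle $E\subset TM^{\otimes j}\otimes\K$.
\end{cor}

\begin{proof}
Put $q(X,Y)=\langle R(X,Y)Y,X\rangle$, so that $|q(X,Y)|\le|X|^2|Y|^2$. The polarization formula for the curvature tensor is
\[
6\langle R(X,Y)W,Z\rangle=\frac14\sum_{s,t=\pm1}st\,\big(q(X+sZ,Y+tW)-q(X+sW,Y+tZ)\big).
\]
For unit vectors the right hand side has absolute value at most $8$. Hence $\kappa\le\frac43$ for $TM$.

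On $TM^{\otimes j}$ the operator $\mathfrak R$ is a sum of $j$ copies of $\mathfrak R^{TM}$, one for each slot. By \eqref{weitz},
\[
\|\mathfrak R^E\|\le\tfrac43\,jn\sqrt{(n-1)\log2n}<\tfrac14\delta n(n-1)\le\tfrac14\scal .
\]
Now apply \eqref{lich}.
\end{proof}

Thus for each fixed $\delta>0$, the $\hat A$-genera of $\delta$-pinched spin manifolds, twisted by tensor bundles of any fixed degree, vanish in all sufficiently high dimensions. Vanishing theorems for such genera under symmetry assumptions, or under conditions on the curvature operator, are due to Dessai \cite{D} and to Bettiol and Goodman \cite{BG}.

\begin{disc}
We comment on the origin of the methods and on what remains open.

A higher dimensional variational approach to periodicity was proposed by Fomenko \cite{F}, who minimized a Dirichlet functional over discs with prescribed boundary values. Theorem \ref{minima} concerns closed spheres of every dimension, and all essential classes, stable or not.

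The use of a path of Dirac operators in Proposition \ref{flow} follows Vafa and Witten \cite{VW}. Sharp conformally invariant criteria for zero modes were given by Frank and Loss \cite{FL}. The new point here is the dependence on the rank.

For random signs in place of the $J_j$, Theorem \ref{khintchine} corresponds to the inequalities of Lust-Piquard and Pisier \cite{LP}. Optimizing an exponential moment is the standard method there, see \cite{Tr}. Applied directly to Clifford families, that method brings in the dimension of the Clifford module, which destroys our application.

Inequality \eqref{transp} is Tomiyama's \cite{To}. Partial transposition is a familiar tool for bounding entanglement \cite{ViW}. Its relation to multiplying Clifford generators by $\ii$ is used in the physics of fermions \cite{SSR}. Exponential dimension bounds for matrices which nearly satisfy the Clifford relations were proved by Slofstra \cite{S}. Theorem \ref{khintchine} gives such a bound as soon as $\|\sum J_j\otimes A_j\|$ is any fixed fraction of its maximal value $k$ among contractions $A_j$.

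The nested hypersurface in Proposition \ref{base} is modelled on Gromov's tori with large focal radius \cite{G2}.

Two problems remain. The first is the correct power of $L$ in Corollary \ref{twosided}. The second concerns the classes of order two: Theorem \ref{main} applies to them, but the construction of Section \ref{small} does not.
\end{disc}

\begin{thebibliography}{SSR}

\bibitem[ABH]{ABH} A. Asok, T. Bachmann, M. J. Hopkins, \emph{Algebraic vs.\ analytic: a survey}, arXiv:2607.26190.

\bibitem[ABS]{ABS} M. F. Atiyah, R. Bott, A. Shapiro, \emph{Clifford modules}, Topology 3 (1964), suppl.~1, 3--38.

\bibitem[AS]{AS} M. F. Atiyah, I. M. Singer, \emph{The index of elliptic operators IV, V}, Ann. of Math. 93 (1971), 119--149.

\bibitem[Ba]{Ba} C. B\"ar, \emph{Lower eigenvalue estimates for Dirac operators}, Math. Ann. 293 (1992), 39--46.

\bibitem[BG]{BG} R. G. Bettiol, M. J. Goodman, \emph{Curvature operators and rational cobordism}, Adv. Math. 458 (2024).

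\bibitem[B]{B} R. Bott, \emph{The stable homotopy of the classical groups}, Ann. of Math. 70 (1959), 313--337.

\bibitem[D]{D} A. Dessai, \emph{Characteristic numbers of positively curved Spin-manifolds with symmetry}, Proc. Amer. Math. Soc. 133 (2005), 3657--3661.

\bibitem[EH]{EH} J.-H. Eschenburg, B. Hanke, \emph{Bott--Thom isomorphism, Hopf bundles and Morse theory}, arXiv:2011.14368.

\bibitem[F]{F} A. T. Fomenko, \emph{Bott periodicity from the point of view of the multidimensional Dirichlet functional}, Izv. Akad. Nauk SSSR Ser. Mat. 35 (1971), 667--681.

\bibitem[FL]{FL} R. L. Frank, M. Loss, \emph{A sharp criterion for zero modes of the Dirac equation}, preprint, 2022.

\bibitem[G1]{G1} M. Gromov, \emph{Positive curvature, macroscopic dimension, spectral gaps and higher signatures}, in: Functional analysis on the eve of the 21st century II, Birkh\"auser, 1996, 1--213.

\bibitem[G2]{G2} M. Gromov, \emph{Metric inequalities with scalar curvature}, Geom. Funct. Anal. 28 (2018), 645--726.

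\bibitem[GL]{GL} M. Gromov, H. B. Lawson, \emph{Spin and scalar curvature in the presence of a fundamental group I}, Ann. of Math. 111 (1980), 209--230.

\bibitem[He]{He} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris 270 (1970), 1645--1648.

\bibitem[Hi]{Hi} O. Hijazi, \emph{Premi\`ere valeur propre de l'op\'erateur de Dirac et nombre de Yamabe}, C. R. Acad. Sci. Paris 313 (1991), 865--868.

\bibitem[LM]{LM} H. B. Lawson, M.-L. Michelsohn, \emph{Spin geometry}, Princeton University Press, 1989.

\bibitem[Lu]{Lu} A. T. Lundell, \emph{A Bott map for non-stable homotopy of the unitary group}, Topology 8 (1969), 209--217.

\bibitem[LP]{LP} F. Lust-Piquard, G. Pisier, \emph{Non commutative Khintchine and Paley inequalities}, Ark. Mat. 29 (1991), 241--260.

\bibitem[M]{M} J. Milnor, \emph{Morse theory}, Princeton University Press, 1963.

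\bibitem[PR]{PR} T. P\"uttmann, A. Rigas, \emph{Presentations of the first homotopy groups of the unitary groups}, Comment. Math. Helv. 78 (2003), 648--662.

\bibitem[SSR]{SSR} H. Shapourian, K. Shiozaki, S. Ryu, \emph{Partial time-reversal transformation and entanglement negativity in fermionic systems}, Phys. Rev. B 95 (2017), 165101.

\bibitem[S]{S} W. Slofstra, \emph{Lower bounds on the entanglement needed to play XOR non-local games}, J. Math. Phys. 52 (2011), 102202.

\bibitem[To]{To} J. Tomiyama, \emph{On the transpose map of matrix algebras}, Proc. Amer. Math. Soc. 88 (1983), 635--638.

\bibitem[Tr]{Tr} J. A. Tropp, \emph{User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. 12 (2012), 389--434.

\bibitem[VW]{VW} C. Vafa, E. Witten, \emph{Eigenvalue inequalities for fermions in gauge theories}, Comm. Math. Phys. 95 (1984), 257--276.

\bibitem[ViW]{ViW} G. Vidal, R. F. Werner, \emph{Computable measure of entanglement}, Phys. Rev. A 65 (2002), 032314.

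\end{thebibliography}

\end{document}
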